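\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Cour}[1]{[\![#1]\!]}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ra}{\overrightarrow}
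\newcommand{\la}{\overleftarrow}
\newcommand{\toto}{\rightrightarrows}

\title[Integration of Dirac-Nijenhuis structures]{Integration of Dirac-Nijenhuis structures\\ in arbitrary Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We integrate Dirac structures that are invariant under a Courant 1-derivation of an arbitrary Courant algebroid. We describe all the resulting multiplicative $(1,1)$-tensor fields, and the Nijenhuis ones among them, on any integrating groupoid, with no assumption on its source fibers. On twisted presymplectic groupoids they are classified, up to inner ones, by a Morita invariant cohomology group. We also show that a Poisson-Nijenhuis structure may lift to a symplectic groupoid without having any Nijenhuis lift, and we find the least codimension of the leaves for which this happens.
\end{abstract}

\maketitle

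\section{Introduction}

When a $(1,1)$-tensor field is compatible with an infinitesimal geometric structure, one expects it to lift to the Lie groupoid that integrates the structure. For Poisson-Nijenhuis manifolds \cite{MM} this was established by Sti\'enon and Xu \cite{SX}, see also Crainic \cite{Cr}. Bursztyn, Drummond and Netto \cite{BDN} extended the result to Dirac geometry.

Let us recall their theorem. A tensor field $r\in\Omega^1(M,TM)$ acts on $\T M=TM\oplus T^*M$ through the endomorphism $(r,r^*)$ and the operators
\begin{equation}\label{eq:Dr}
\D^r_X(Y,\alpha)=(D^r_XY,\,D^{r,*}_X\alpha):=\big((\Lie_Yr)X,\; i_Xd(r^*\alpha)-i_{rX}d\alpha\big).
\end{equation}
It is \emph{compatible} with a Dirac structure $L\subset\T M$ if these preserve $L$. A tensor field $K$ is \emph{compatible} with a closed 2-form $\omega$ if $\omega_K:=\omega(K\cdot,\cdot)$ is again a closed 2-form. Let $(\G,\omega)$ be a source 1-connected presymplectic groupoid integrating $L$. By \cite[Thm.~6.3]{BDN}, the map $K\mapsto r=K|_{TM}$ is a bijection from multiplicative tensor fields compatible with $\omega$ to tensor fields compatible with $L$, and $K$ is Nijenhuis exactly when $r$ is.

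This theorem has two restrictions. It concerns only the standard Courant algebroid with the particular operators \eqref{eq:Dr}, and only source 1-connected groupoids. In this paper we remove both.

The general infinitesimal objects were introduced in \cite{BDN2} under the name of \emph{Courant 1-derivations}. A Dirac structure invariant under a Nijenhuis Courant 1-derivation is a \emph{Dirac-Nijenhuis structure}. If it has an invariant complementary Dirac structure, one obtains a Lie-Nijenhuis bialgebroid, and these were integrated by Drummond \cite{Dr}. More recently, Rodr\'iguez \cite{Ro} studied Morita equivalences of Nijenhuis groupoids, including twisted presymplectic ones, together with their infinitesimal counterparts. On the global side we use the multiplicative Manin pairs of Li-Bland and \v Severa \cite{LS}, in the form developed by Li-Bland and Meinrenken \cite{LM}. The idea of replacing source 1-connectedness by equivariance data also comes from \cite{LM}, where it is applied to the Manin pair itself.

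Our starting point, explained in $\S$\ref{sec:prelim}, is that every 1-form $U$ with values in a Courant algebroid $E$ defines an ``inner'' 1-derivation $\ad(U)$. The operators \eqref{eq:Dr} are those of $\ad(r)$. The axioms of \cite{BDN2} for a self-dual 1-derivation $\cD=(\D,\ell,r)$ then reduce to the single equation
$$
\Lie_v\cD=\ad(\D v),\qquad v\in\Gamma(E).
$$
Thus the flow of a section of a Dirac structure changes $\cD$ only by inner terms, and this allows compatibility to be transported along a groupoid.

The results are organized as follows. In $\S$\ref{sec:lifts} we define \emph{lifts} of $\cD$ to a groupoid $\G$ integrating a Dirac structure $A\subset E$. In $\S$\ref{sec:int} we prove that, if $\G$ is source 1-connected, then $\cD$ has a multiplicative lift if and only if it preserves $A$, and this lift is unique (Theorem~\ref{thm:ssc}). For arbitrary $\G$, possibly with disconnected source fibers, multiplicative lifts are in bijection with certain cocycles of $A$-valued 1-forms on $M$, and the Nijenhuis lifts are singled out by a Maurer-Cartan equation (Theorem~\ref{thm:main}).

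In $\S$\ref{sec:exact} we specialize to twisted presymplectic groupoids and recover \cite[Thm.~6.3]{BDN}. On any such groupoid, the multiplicative lifts of all Courant 1-derivations are classified, up to inner ones, by a Morita invariant cohomology group (Theorem~\ref{thm:class}). A basic example outside the setting of \cite{BDN} is the Cartan-Dirac structure on $GL_n$ with the Nijenhuis operator $r_x(X)=xX$. Finally we return to the setting of \cite{BDN}. Their bijection holds on every source-connected integration if the leaves generically have codimension at most one. The equivalence of the two Nijenhuis conditions holds on every integration if this codimension is at most two (Corollary~\ref{cor:codim}). Examples show that both bounds are sharp.

Throughout, the groupoid is given; we do not address the integrability of $A$. Spaces of arrows may be non-Hausdorff, and sections and flows on them are understood locally.

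\tableofcontents

\section{Preliminaries: Courant 1-derivations}\label{sec:prelim}

\subsection{1-derivations and invariant subbundles}

A \emph{1-derivation} on a vector bundle $E\to M$ is a triple $\cD=(\D,\ell,r)$, where $\ell\in\mathrm{End}(E)$, $r\in\Omega^1(M,TM)$, and $\D:\Gamma(E)\to\Omega^1(M,E)$ is $\R$-linear and satisfies
\begin{equation}\label{eq:leib}
\D_X(fv)=f\,\D_Xv+X(f)\,\ell v-(rX)(f)\,v.
\end{equation}
The 1-derivations form a vector space, identified in \cite{BD} with that of linear $(1,1)$-tensor fields on the total space of $E$. One calls $\cD$ \emph{Nijenhuis} if this tensor field is. We write
$$
[X,Y]_r=[rX,Y]+[X,rY]-r[X,Y],\qquad \N_r(X,Y)=[rX,rY]-r[X,Y]_r.
$$
The product $\cD_1\times\cD_2$ is the 1-derivation on $E_1\times E_2\to M_1\times M_2$ that acts componentwise on sections $(v_1,v_2)$ with $v_i\in\Gamma(E_i)$.

Let $R\subset E|_S$ be a subbundle over a submanifold $S$, and let $\Gamma(E,R)$ be the space of sections of $E$ taking values in $R$ along $S$. We say that $\cD$ \emph{preserves $R$ at} $x\in S$ if
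$$
r(T_xS)\subset T_xS,\qquad \ell(R_x)\subset R_x,\qquad \D_Xv\in R_x\quad\text{for } X\in T_xS,\ v\in\Gamma(E,R),
$$
and that it \emph{preserves $R$} if this holds at all points of $S$. These conditions are linear in $\cD$. If $r(TS)\subset TS$ and $X\in TS$, then by \eqref{eq:leib} $\D_Xv$ depends only on $v|_S$, and it suffices to test the conditions on local generators of $R$.

\subsection{Inner 1-derivations}

Let $E\to M$ be a Courant algebroid with pairing $\<\cdot,\cdot\>$, anchor $\rho$ and Dorfman bracket $\Cour{\cdot,\cdot}$, so that $\Cour{v,w}+\Cour{w,v}=\rho^*d\<v,w\>$ and
\begin{equation}\label{eq:fv}
\Cour{fv,w}=f\Cour{v,w}-\rho(w)(f)\,v+\<v,w\>\rho^*df.
\end{equation}
We write $\overline E$ for $E$ with the opposite pairing. A \emph{Dirac structure supported on $S$} is a lagrangian subbundle $R\subset E|_S$ such that $\rho(R)\subset TS$ and $\Gamma(E,R)$ is closed under the bracket. If no support is mentioned, it is $M$.

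The derivation $\Cour{v,\cdot}$ generates a local flow of automorphisms of $E$, which preserves $R$ when $v\in\Gamma(E,R)$. We denote the corresponding Lie derivative by $\Lie_v$. For example, for $U\in\Omega^1(M,E)$,
\begin{align*}
(\Lie_vU)X&=\Cour{v,UX}-U[\rho v,X],\\
(\Lie_v\D)_Xw&=\Cour{v,\D_Xw}-\D_X\Cour{v,w}-\D_{[\rho v,X]}w.
\end{align*}
We regard a covariant 2-tensor $\theta$ as the $E$-valued 1-form $X\mapsto\rho^*\theta(X,\cdot)$.

For $U\in\Omega^1(M,E)$ put $U^*v=\<v,U\cdot\>$, and define $\ad(U)=(\D^U,\ell_U,r_U)$ by
\begin{equation}\label{eq:ad}
\D^Uv=\Lie_vU+d(U^*v),\qquad \ell_U=U\rho+\rho^*U^*,\qquad r_U=\rho U.
\end{equation}
By invariance of the pairing, the first formula is equivalent to
\begin{equation}\label{eq:ad2}
\<\D^Uv,w\>=\Lie_{\rho v}(U^*w)-i_{\rho w}d(U^*v)-U^*\Cour{v,w}.
\end{equation}
Replacing $v$ by $fv$ and using \eqref{eq:fv} produces the extra terms $\<\ell_Uv,w\>df-\<v,w\>r_U^*df$, so $\ad(U)$ is a 1-derivation. Symmetrizing \eqref{eq:ad2} shows that it is \emph{self-dual}, meaning that $\ell$ is symmetric and
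\begin{equation}\label{eq:selfdual}
\<\D v,w\>+\<v,\D w\>=d\<\ell v,w\>-r^*d\<v,w\>.
\end{equation}
The 1-derivation $\ad(U)$ is the same for $E$ and $\overline E$, and $\ad(U_1\times U_2)=\ad(U_1)\times\ad(U_2)$. On $\T M$ we have $\ad(r)=(\D^r,(r,r^*),r)$.

\begin{defn}\label{def:cour}
A \emph{Courant 1-derivation} is a self-dual 1-derivation $\cD$ such that $\Lie_v\cD=\ad(\D v)$ for all $v\in\Gamma(E)$.
\end{defn}

The three components of this equation are
\begin{align}
\rho(\D_Xv)&=D^r_X(\rho v),\label{eq:C1}\\
\Cour{v,\ell w}-\ell\Cour{v,w}&=\D_{\rho w}v+\rho^*\<\D v,w\>,\label{eq:C2}\\
\D_X\Cour{v,w}&=\Cour{v,\D_Xw}-\Cour{w,\D_Xv}+\D_{[\rho w,X]}v-\D_{[\rho v,X]}w\label{eq:C3}\\
&\qquad-\rho^*i_Xd\<\D v,w\>.\nonumber
\end{align}
Replacing $v$ by $fv$ in \eqref{eq:C1} gives $\rho\ell=r\rho$. These are the equations of \cite[Lem.~6.1]{BDN}, so the definition agrees with that of \cite{BDN2}. Since $\ell$ is symmetric and $\rho\ell=r\rho$, formulas \eqref{eq:leib} and \eqref{eq:fv} show that the difference of the two sides of \eqref{eq:C2} is $C^\infty(M)$-bilinear. Hence \eqref{eq:C2}, like \eqref{eq:selfdual}, also holds for products of Courant 1-derivations.

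For $\eta\in\Omega^3(M)$, let $\cD_\eta$ be the 1-derivation with $r=0$, $\ell=0$ and $\<\D_Xv,w\>=\eta(\rho v,X,\rho w)$.

\begin{lem}\label{lem:inner}
\begin{itemize}
\item[(i)] For a covariant 2-tensor $\theta$ we have $r_\theta=0$ and $\<\ell_\theta v,w\>=\theta(\rho v,\rho w)+\theta(\rho w,\rho v)$. If $\theta$ is a 2-form, then $\ad(\theta)=\cD_{d\theta}$.
\item[(ii)] Every $\ad(U)$ is a Courant 1-derivation.
\item[(iii)] If $R$ is a Dirac structure supported on $S$ and $U(TS)\subset R$, then $\ad(U)$ preserves $R$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The first assertion follows from \eqref{eq:ad} and $\rho\rho^*=0$. For a 2-form, with $Y=\rho v$ and $Z=\rho w$, the right-hand side of \eqref{eq:ad2} is $-\Lie_Yi_Z\theta+i_Zdi_Y\theta+i_{[Y,Z]}\theta=-i_Zi_Yd\theta$.

(ii) The map $\ad$ commutes with automorphisms of $E$, so $\Lie_v\ad(U)=\ad(\Lie_vU)$. The difference $\D^Uv-\Lie_vU$ is a closed 2-form, which $\ad$ kills by (i).

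(iii) Clearly $r_U(TS)\subset TS$. For $v,w\in\Gamma(E,R)$, the vector fields $\rho v$, $\rho w$ are tangent to $S$, and the forms $U^*v$, $U^*w$, $U^*\Cour{v,w}$ pull back to zero on $S$. So $\<\ell_Uv,w\>$ and \eqref{eq:ad2} pull back to zero on $S$. Now use $R=R^\perp$.
\end{proof}

\section{Compatibility of Manin groupoids and $(1,1)$-tensor fields}\label{sec:lifts}

\subsection{Manin groupoids}

Let $A\subset E$ be a Dirac structure and $\G\toto M$ a Lie groupoid with Lie algebroid $A=\ker(Ts)|_M$. For $a\in\Gamma(A)$, let $\ra a$ be the right-invariant vector field and $\la a$ its image under inversion. For $U\in\Omega^1(M,A)$ we have tensor fields on $\G$ (cf.\ \cite{PSV})
$$
\ra U(V)=\ra{U(t_*V)},\qquad \la U(V)=\la{U(s_*V)}.
$$

The tangent and cotangent groupoids form a groupoid $\T\G\toto TM\oplus A^*$. A covector $\zeta$ has target $a\mapsto\zeta(\ra a)$ and source $a\mapsto-\zeta(\la a)$, and products are given by $(\zeta_1\zeta_2)(V_1V_2)=\zeta_1(V_1)+\zeta_2(V_2)$. The space of units is $TM\oplus\Ann(TM)$. Define
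$$
p:E\to TM\oplus A^*,\qquad p(e)=(\rho e,\<e,\cdot\>|_A).
$$

\begin{defn}
We call $\G$ a \emph{Manin groupoid integrating $(E,A)$} if it is equipped with a fiberwise linear action of $\T\G$ on $E$ along $p$ whose graph
$$
R=\{(w,\,w\cdot e,\,e)\}\subset F:=\T\G\times\overline E\times E
$$
is a Dirac structure supported on $S=\{(g,t(g),s(g))\}\cong\G$.
\end{defn}

Up to sign conventions, $R$ is a multiplicative morphism of Manin pairs from $(\T\G,T\G)$ to the pair groupoid of $(E,A)$. A source 1-connected integration of $A$ always carries such a structure \cite{LM}, although our proofs do not use this fact.

\begin{ex}[Twisted presymplectic groupoids]\label{ex:presymp}
Let $H$ be a closed 3-form, and let $\T_HM$ be $\T M$ with the bracket $([X,Y],\Lie_X\beta-i_Yd\alpha+i_Yi_XH)$. Let $(\G,\omega)$ be a twisted presymplectic groupoid integrating a Dirac structure $L\subset\T_HM$ \cite{BCWZ}. Thus $\omega$ is multiplicative, $d\omega=s^*H-t^*H$, and
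$$
i_{\ra a}\omega=t^*\alpha,\qquad i_{\la a}\omega=-s^*\alpha\qquad\text{for }a=(X,\alpha)\in\Gamma(L).
$$
Put
\begin{equation}\label{eq:Romega}
R=\big\{\big((V,\zeta),(t_*V,\beta),(s_*V,\gamma)\big)\ \big|\ \zeta+i_V\omega=t^*\beta-s^*\gamma\big\}.
\end{equation}
Changing the sign of $\beta$ identifies $\overline{\T_HM}$ with $\T_{-H}M$. It turns $R$ into the set of pairs $(V,\xi)$ with $V\in TS$ and $\xi|_{TS}=-i_V\omega$, which is a Dirac structure supported on $S$ because $d\omega=s^*H-t^*H$.

The source of $(V,\zeta)$ is $p(s_*V,\gamma)$ exactly when $\zeta+i_V\omega+s^*\gamma$ kills all $\la a$, that is, when it equals $t^*\beta$ for a unique $\beta$. Evaluation on $\ra a$ then shows that the target is $p(t_*V,\beta)$. Multiplicativity of $\omega$ gives the axioms of an action. So $\G$ is a Manin groupoid integrating $(\T_HM,L)$. \hfill$\diamond$
\end{ex}

On any Manin groupoid, for $a\in\Gamma(A)$ and $\xi\in\Omega^1(M)$, consider the sections
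$$
m_a=(\ra a,a,0),\qquad m'_a=(\la a,0,a),\qquad n_\xi=(t^*\xi,\rho^*\xi,0)
$$
of $F$. They are orthogonal to $R$, because $w$ has source $p(e)$ and target $p(w\cdot e)$. Hence they belong to $\Gamma(F,R)$. The elements of $\T\G$ with source zero are the $(\ra a,t^*\xi)$, so
\begin{equation}\label{eq:core}
R\cap(\T\G\times E\times0)=\{m_a+n_\xi\},\qquad R\cap(T\G\times E\times 0)=\{m_a\}.
\end{equation}
In particular, $R$ meets both $T\G\times0\times0$ and $0\times E\times0$ trivially. Also, $R_g$ projects onto $E_{t(g)}$, since the target map of $\T\G$ is fiberwise onto.

Let $b\subset\G$ be a local bisection, with left translation $L_b:t^{-1}(s(b))\to t^{-1}(t(b))$. Then $Tb\oplus\Ann(Tb)$ is a local bisection of $\T\G$. Its left translation is the natural lift $\T L_b$, and it acts on $E$ by a vector-bundle isomorphism $\Phi_b:E|_{s(b)}\to E|_{t(b)}$. Associativity of the action gives
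\begin{equation}\label{eq:bis}
\T L_b\times\Phi_b\times\id\quad\text{preserves }R.
\end{equation}
We write $b^*\cD$ for the pullback of a 1-derivation by $\Phi_b$. For $U\in\Omega^1(M,A)$ we define $b^*U$ by $\ra{b^*U}=L_b^*\ra U$.

\subsection{Lifts of Courant 1-derivations}

\begin{defn}
Let $\cD$ be a Courant 1-derivation on $E$. A $(1,1)$-tensor field $K$ on $\G$, or on an open subset of $\G$, is a \emph{lift} of $\cD$ if $\ad(K)\times\cD\times\cD$ preserves $R$ there.
\end{defn}

Proposition~\ref{prop:explicit} below shows that this extends the compatibility of $K$ with a presymplectic form. Recall that $K$ is \emph{multiplicative} if $K:T\G\to T\G$ is a groupoid morphism.

\begin{lem}\label{lem:diff}
If $K$ is a lift of $\cD=(\D,\ell,r)$ on $\G$, then $\cD$ preserves $A$, and for $a\in\Gamma(A)$
\begin{equation}\label{eq:IM}
t_*K=r\,t_*,\qquad s_*K=r\,s_*,\qquad K\ra a=\ra{\ell a},\qquad \Lie_{\ra a}K=\ra{\D a}.
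\end{equation}
\end{lem}

\begin{proof}
The first two equations say that $K\times r\times r$ preserves $TS$. Applying $\ad(K)\times\cD\times\cD$ to $m_a$, we find that $(K\ra a,\ell a,0)$ and $((\Lie_{\ra a}K)V,\D_{t_*V}a,0)$ lie in $R$. The rest follows from \eqref{eq:core}.
\end{proof}

The next lemma controls the difference between two lifts, and also the effect of translations on a lift.

\begin{lem}\label{lem:rigid}
Let $P$ be a $(1,1)$-tensor field defined near $g\in\G$, and $\cD'$ a 1-derivation on $E$ defined near $t(g)$. Then $\ad(P)\times\cD'\times0$ preserves $R$ near $g$ if and only if there is an $A$-valued 1-form $U$ with $P=\ra U$ near $g$ and $\cD'=\ad(U)$ near $t(g)$.
\end{lem}

\begin{proof}
The form $\ra U\times U\times0$ maps $TS$ into $\{m_a\}\subset R$, so the condition is sufficient by Lemma~\ref{lem:inner}(iii).

Conversely, preservation of $TS$ gives $s_*P=0$, so $P=\sum\xi_i\otimes\ra{a_i}$ for a local frame $a_i$ of $A$. Applying the 1-derivation to $m'_a$ gives elements $(P\la a,0,0)$ and $((\Lie_{\la a}P)V,0,0)$ of $R$, which must vanish. The fields $\la a$ span $\ker Tt$ and commute with the $\ra{a_i}$. Hence the $\xi_i$ are locally pullbacks by $t$, and $P=\ra U$ near $g$.

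By the first part, $0\times\cD''\times0$ preserves $R$, where $\cD''=\cD'-\ad(U)=(\D'',\ell'',r'')$. Preservation of $TS$ gives $r''=0$. For $e\in\Gamma(E)$, choose a local section of $R$ with middle component $e\circ t$. It follows that $(0,\ell''e,0)$ and $(0,\D''_Xe,0)$ lie in $R$, so they vanish. Thus $\cD''=0$.
\end{proof}

Let $\cZ$ be the sheaf of $A$-valued 1-forms $Z$ on $M$ with $\ad(Z)=0$. By the lemma, two lifts of the same $\cD$ differ locally by $\ra Z$, with $Z$ a section of $\cZ$.

\begin{lem}\label{lem:mult}
A lift $K$ on $\G$ is multiplicative if and only if $K(TM)\subset TM$ and, for every local bisection $b$, there is $U_b\in\Omega^1(s(b),A)$ such that
\begin{equation}\label{eq:Ub}
L_b^*K=K+\ra{U_b}\qquad\text{on }t^{-1}(s(b)).
\end{equation}
\end{lem}

\begin{proof}
A multiplicative $K$ preserves $TM$, so we may assume $K(TM)\subset TM$. Since $sL_b=s$, the tensor $P=L_b^*K-K$ takes values in $\ker Ts$. The only candidate for $U_b$ is $P|_{TM}$.

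Let $W$ be a vector tangent to $t^{-1}(s(b))$, and put $Y=t_*W$ and $V=TL_b(Y)\in Tb$. Then $VW=TL_b(W)$ and $KV=TL_b(rY+U_bY)$, so
$$
K(VW)=TL_b(KW+PW),\qquad (KV)(KW)=TL_b(KW+\ra{U_b}W).
$$
Thus \eqref{eq:Ub} holds exactly when $K$ respects the products $VW$ with $V\in Tb$. Any composable pair of vectors whose first member is based on $b$ is the sum of such a pair and a pair $(\ra a,0)$. On the latter, $K$ respects the product because $K\ra a=\ra{\ell a}$.
\end{proof}

\section{Integration of Dirac-Nijenhuis structures}\label{sec:int}

In this section $E$ is any Courant algebroid and $\G$ is a Manin groupoid integrating $(E,A)$.

\subsection{Source 1-connected groupoids}

We use the following theorem of Bursztyn and Drummond \cite[Thm.~3.19 and $\S$6]{BD}, see also \cite{LSX}. Suppose that $\G$ is source 1-connected. Let $(\D,\ell,r)$ be a 1-derivation on $A$ satisfying $\rho\ell=r\rho$ and \eqref{eq:C1}--\eqref{eq:C3} with the terms containing $\rho^*$ omitted. Then there is a unique multiplicative $K$ satisfying \eqref{eq:IM}, and $K$ is Nijenhuis if and only if the 1-derivation is.

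\begin{thm}\label{thm:ssc}
Suppose that $\G$ is source 1-connected. A Courant 1-derivation $\cD$ on $E$ has a multiplicative lift $K$ if and only if it preserves $A$, and $K$ is then unique. Moreover, $K$ is Nijenhuis if and only if $\cD|_A$ is. In particular, $K$ is Nijenhuis whenever $\cD$ is.
\end{thm}

\begin{proof}
Necessity is Lemma~\ref{lem:diff}. If $\cD$ preserves $A$, then $\<\D a,a'\>=0$ for $a,a'\in\Gamma(A)$, so the theorem just quoted applies to $\cD|_A$. By Lemma~\ref{lem:diff}, the resulting $K$ is the only possible multiplicative lift. It remains to prove that
$$
\cF=\ad(K)\times\cD\times\cD=(\F,\lambda,K\times r\times r)
$$
preserves $R$. By \eqref{eq:IM}, $K\times r\times r$ preserves $TS$.

\emph{Step 1: $\cF$ preserves the subbundle $R|_M$ over $M\subset S$.} By \eqref{eq:C1} and self-duality, $\ell\rho^*=\rho^*r^*$ and $\D_X\rho^*=\rho^*D^{r,*}_X$. Together with \eqref{eq:IM} and \eqref{eq:Dr}, this gives, for all $V\in T\G\cong TS$ and $X=t_*V$,
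\begin{equation}\label{eq:mn}
\lambda m_a=m_{\ell a},\quad \F_Vm_a=m_{\D_Xa},\quad \lambda n_\xi=n_{r^*\xi},\quad \F_Vn_\xi=n_{D^{r,*}_X\xi}.
\end{equation}
By \eqref{eq:core}, $R|_M$ is spanned by the $m_a$, the $n_\xi$ and the elements $(p(e),e,e)$.

Since $K(TM)\subset TM$, Lemma~\ref{lem:inner}(iii) shows that $\ad(K)$ preserves the bundle of units $TM\oplus A^*\subset\T\G$. It acts on $TM$ by $(D^r,r,r)$. On a section $\zeta$ of $A^*$ it acts by $K^*\zeta=\zeta\circ\ell$ and, by self-duality and \eqref{eq:IM},
$$
(D^{K,*}_X\zeta)(a)=X\big(\zeta(\ell a)\big)-(rX)\big(\zeta(a)\big)-\zeta(\D_Xa).
$$
Comparing with \eqref{eq:C1} and \eqref{eq:selfdual}, we see that $p$ intertwines $\cD$ and $\ad(K)$. So $\cF$ also preserves $\{(p(e),e,e)\}$, which completes this step.

\emph{Step 2: $\cF$ preserves $R$ at each unit $x$.} The space $T_xS$ is spanned by $T_xM$ and the vectors $\rho(m_a)$, and only the latter remain to be treated. Let $v,v'\in\Gamma(F,R)$. Equation \eqref{eq:C2} for $\cF$, paired with $v'$, reads
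$$
\<\Cour{v,\lambda m_a},v'\>-\<\lambda\Cour{v,m_a},v'\>=\<\F_{\rho(m_a)}v,v'\>+\<\F_{\rho v'}v,m_a\>.
$$
The left-hand side vanishes at $x$, because $\lambda m_a\in\Gamma(F,R)$ and $\lambda R_x\subset R_x$. The last term vanishes by \eqref{eq:selfdual} and \eqref{eq:mn}, since $\rho v'$ is tangent to $S$. Therefore $\F_{\rho(m_a)}v\in R_x^\perp=R_x$.

\emph{Step 3: transport along the source fibers.} For $a\in\Gamma(A)$ put $U=\D a\in\Omega^1(M,A)$. By \eqref{eq:IM} and Definition~\ref{def:cour},
$$
\Lie_{m_a}\cF=\ad(\Lie_{\ra a}K)\times\Lie_a\cD\times0=\ad(\ra U)\times\ad(U)\times0,
$$
and this preserves $R$ by Lemma~\ref{lem:rigid}. The local flow $\Psi_\epsilon$ of $m_a$ preserves $R$. Hence so does
$$
\Psi_\epsilon^*\cF-\cF=\int_0^\epsilon\Psi_\sigma^*(\Lie_{m_a}\cF)\,d\sigma.
$$
It follows that the set of points of $\G$ at which $\cF$ preserves $R$ is invariant under the local flows of all $\ra a$. This set contains $M$ and the source fibers are connected, so it is all of $\G$.
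\end{proof}

\subsection{Arbitrary groupoids}

We now make no assumption on $\G$. Let $\G^0\subset\G$ be the open subgroupoid formed by the unit components of the source fibers, and let $q:\widetilde\G\to\G^0$ be its source 1-connected cover. Since $q$ is a local diffeomorphism, the action of $\T\G$ pulls back and makes $\widetilde\G$ a Manin groupoid.

Fix a Courant 1-derivation $\cD$ preserving $A$. Let $\widetilde K$ be its multiplicative lift to $\widetilde\G$, and let $\widetilde U_b$ be the forms associated with $\widetilde K$ by \eqref{eq:Ub}. They can be computed on $M$. Indeed, if $b_\epsilon$ is a path of local bisections starting at the units, with $L_{b_\epsilon}$ the flow of $\ra{a_\epsilon}$, then $\Lie_{\ra a}\widetilde K=\ra{\D a}$ gives
\begin{equation}\label{eq:integral}
\widetilde U_{b_1}=\int_0^1b_\epsilon^*(\D a_\epsilon)\,d\epsilon.
\end{equation}

\begin{defn}\label{def:cocycle}
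An \emph{equivariance cocycle} for $\cD$ assigns to each local bisection $b$ of $\G$ a form $U_b\in\Omega^1(s(b),A)$, compatibly with restriction, in such a way that
\begin{itemize}
\item[(1)] $b^*\cD=\cD+\ad(U_b)$;
\item[(2)] $U_{bc}=c^*U_b+U_c$;
\item[(3)] $U_{q(b)}=\widetilde U_b$ for each local bisection $b$ of $\widetilde\G$.
\end{itemize}
\end{defn}

For $U\in\Omega^1(M,A)$ define
\begin{align*}
\mathrm{MC}(U)(X,Y)={}&\D_Y(UX)-\D_X(UY)+\ell U[X,Y]\\
&+\Cour{UX,UY}-U[X,Y]_{r+\rho U}.
\end{align*}

\begin{thm}\label{thm:main}
Let $\G$ be any Manin groupoid integrating $(E,A)$, and let $\cD$ be a Courant 1-derivation preserving $A$.
\begin{itemize}
\item[(a)] The equation $L_b^*K=K+\ra{U_b}$ defines a bijection between multiplicative lifts of $\cD$ to $\G$ and equivariance cocycles for $\cD$.
\item[(b)] A multiplicative lift is Nijenhuis if and only if $\cD|_A$ is Nijenhuis and $\mathrm{MC}(U_b)=0$ for all $b$. It is enough to check this equation for a family of bisections $b$ such that the sets $b\G^0$ cover $\G\setminus\G^0$.
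\end{itemize}
\end{thm}

\begin{proof}
(a) Let $K$ be a multiplicative lift, and define $U_b$ by Lemma~\ref{lem:mult}. By \eqref{eq:bis}, the 1-derivation $\ad(L_b^*K)\times b^*\cD\times\cD$ preserves $R$. Hence so does $\ad(\ra{U_b})\times(b^*\cD-\cD)\times0$, and Lemma~\ref{lem:rigid} gives (1). Condition (2) follows from $L_{bc}=L_bL_c$. The pullback $q^*K$ is a multiplicative lift, so it equals $\widetilde K$, which gives (3). The cocycle determines $K$: on $\G^0$ it is determined by $\widetilde K$, and on $b\G^0$ by \eqref{eq:Ub}.

Conversely, let $(U_b)$ be an equivariance cocycle. By (2) it vanishes on unit bisections. By (3), $\widetilde K$ is then invariant under left translation by local bisections contained in $\ker q=q^{-1}(M)$. Two points of $\widetilde\G$ with the same image are related by such a translation. So $\widetilde K$ descends to a multiplicative lift $K^0$ on $\G^0$. Since bisections of $\G^0$ lift locally to $\widetilde\G$, condition (3) also gives $L_c^*K^0=K^0+\ra{U_c}$ for $c\subset\G^0$.

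For each $b$, define $K_b$ on the open set $b\G^0$ by
\begin{equation}\label{eq:Kb}
L_b^*K_b=K^0+\ra{U_b}.
\end{equation}
By (1) and Lemma~\ref{lem:rigid}, $\ad(K^0+\ra{U_b})\times b^*\cD\times\cD$ preserves $R$. So $K_b$ is a lift, by \eqref{eq:bis}. If $g\in b\G^0\cap b'\G^0$, then after shrinking we have $b'=bc$ with $c\subset\G^0$, and
$$
L_{b'}^*K_b=L_c^*(K^0+\ra{U_b})=K^0+\ra{U_c}+\ra{c^*U_b}=K^0+\ra{U_{b'}}.
$$
Hence $K_b=K_{b'}$ near $g$, and the $K_b$ glue to a lift $K$ on $\G$ extending $K^0$. For any composable bisections $b$ and $c$ we have, on the part of $\G^0$ where $L_c$ is defined,
$$
L_c^*(L_b^*K-K-\ra{U_b})=\ra{U_{bc}}-\ra{U_c}-\ra{c^*U_b}=0.
$$
As $c$ is arbitrary, \eqref{eq:Ub} holds everywhere. So $K$ is multiplicative by Lemma~\ref{lem:mult}, and its cocycle is the given one.

(b) For $(1,1)$-tensor fields $K$ and $P$, expanding the torsion gives
\begin{align*}
\N_{K+P}(V,W)={}&\N_K(V,W)+(\Lie_{PV}K)W-(\Lie_{PW}K)V+KP[V,W]\\
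&+[PV,PW]-P[V,W]_{K+P}.
\end{align*}
Take $K=K^0$, $P=\ra U$, and vector fields $V,W$ that are $t$-related to $X,Y$. By \eqref{eq:IM} we obtain
$$
\N_{K^0+\ra U}(V,W)=\N_{K^0}(V,W)+\ra{\mathrm{MC}(U)(X,Y)}.
$$
By Theorem~\ref{thm:ssc}, $K^0$ is Nijenhuis exactly when $\cD|_A$ is. In that case \eqref{eq:Kb} shows that the lift is Nijenhuis on $b\G^0$ exactly when $\mathrm{MC}(U_b)=0$.
\end{proof}

Each $\gamma\in(\ker q)_x\cong\pi_1(s^{-1}(x),1_x)$ lies on a unique germ of a bisection $c\subset\ker q$. This germ acts trivially on $E$ and on $A$-valued forms. By conditions (1) and (2) for $\widetilde\G$, the map $\gamma\mapsto\widetilde U_c$ is therefore a homomorphism
\begin{equation}\label{eq:per}
\pi_1(s^{-1}(x),1_x)\longrightarrow\cZ_x.
\end{equation}

\begin{cor}\label{cor:cases}
Let $\cD$ be a Courant 1-derivation preserving $A$.
\begin{itemize}
\item[(a)] If $\G$ is source-connected, $\cD$ has at most one multiplicative lift. It has one if and only if the homomorphisms \eqref{eq:per} vanish.
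\item[(b)] If $\cZ=0$ and $\G$ is arbitrary, $\cD$ has at most one multiplicative lift. It has one if and only if each $g\notin\G^0$ lies on a local bisection $b$ with $b^*\cD-\cD\in\ad\big(\Omega^1(s(b),A)\big)$.
\end{itemize}
\end{cor}

\begin{proof}
(a) A multiplicative lift pulls back to $\widetilde K$. As in the previous proof, $\widetilde K$ descends exactly when \eqref{eq:per} vanishes for all $x$.

(b) Necessity is condition (1). For the converse, $K^0$ exists by (a), and \eqref{eq:Kb} gives a lift near every point. Local lifts are unique since $\cZ=0$, so they glue to a unique lift $K$. For any $b$, \eqref{eq:bis} and Lemma~\ref{lem:rigid} show that locally $L_b^*K-K=\ra U$ with $\ad(U)=b^*\cD-\cD$. The last equation determines $U$, so \eqref{eq:Ub} holds and $K$ is multiplicative.
\end{proof}

\section{Twisted presymplectic groupoids}\label{sec:exact}

Let $(\G,\omega)$ be any twisted presymplectic groupoid integrating $L\subset\T_HM$, as in Example~\ref{ex:presymp}, and write $\delta=t^*-s^*$. We will encode lifts by multiplicative 2-forms, following the approach of \cite{Cr} for symplectic groupoids.

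\subsection{The compatibility condition revisited}

We write $U\in\Omega^1(M,\T_HM)$ as $U=(r,\tau)$, where $\tau$ is a covariant 2-tensor. The next lemma describes all Courant 1-derivations on $\T_HM$; for earlier examples see \cite[$\S$4]{BDN2}.

\begin{lem}\label{lem:exact}
The Courant 1-derivations on $\T_HM$ are the sums $\ad(U)+\cD_\eta$ with $\eta$ a closed 3-form. Such a sum vanishes if and only if $U$ is a 2-form $B$ and $\eta=-dB$.
\end{lem}

\begin{proof}
The second assertion follows from Lemma~\ref{lem:inner}(i). The same lemma shows that for closed $\eta$ the 1-derivation $\cD_\eta$ is locally inner, hence Courant.

Let $\cD$ be a Courant 1-derivation. Subtracting $\ad(r)$, we may assume $r=0$. Then $\rho\ell=0$ and $\ell$ is symmetric, so $\<\ell v,w\>=2g(\rho v,\rho w)$ for a symmetric 2-tensor $g$. Subtracting $\ad(g)$, we may also assume $\ell=0$. Now $\D_X$ is tensorial and skew-symmetric, and $\rho\D_X=0$. So $\<\D_Xv,w\>=\eta(\rho v,X,\rho w)$ for a tensor $\eta$ that is skew in its outer arguments. With $Y=\rho v$, the Courant axiom reads $\Lie_v\cD=\ad(\eta(Y,\cdot,\cdot))$. Its $\ell$-component shows that $\eta$ is a 3-form. Its $\D$-component then gives $\Lie_Y\eta=di_Y\eta$ for all $Y$, so $d\eta=0$.
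\end{proof}

Since $L\cap T^*M$ is the conormal space to the leaves, it follows that $\cZ$ is the sheaf of closed 2-forms whose contraction with every vector tangent to a leaf vanishes.

\begin{prop}\label{prop:explicit}
Let $\cD=\ad(U)+\cD_\eta$ with $U=(r,\tau)$. A tensor field $K$ is a lift of $\cD$ if and only if it is $t$- and $s$-related to $r$ and
$$
\theta:=\omega_K-\delta\tau
$$
is a 2-form with $d\theta=\delta\eta$.
\end{prop}

\begin{proof}
We may assume that $K$ is $t$- and $s$-related to $r$. By \eqref{eq:Romega},
\begin{equation}\label{eq:star}
\big((KV,-\theta(V,\cdot)),\;U(t_*V),\;U(s_*V)\big)\in R\qquad\text{for all }V\in T\G.
\end{equation}
So $\ad(K-\theta)\times\ad(U)\times\ad(U)$ preserves $R$, by Lemma~\ref{lem:inner}(iii). Hence $K$ is a lift if and only if $\ad(\theta)\times\cD_\eta\times\cD_\eta=(\F,\lambda,0)$ preserves $R$. Let $v,v'\in R$ have $T\G$-components $V,V'$, which are arbitrary. By Lemma~\ref{lem:inner}(i), $\<\lambda v,v'\>=\theta(V,V')+\theta(V',V)$. If $\theta$ is skew, the same lemma gives $\<\F_Wv,v'\>=(d\theta-\delta\eta)(V,W,V')$. The claim follows since $R=R^\perp$.
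\end{proof}

For $H=0$ and $\cD=\ad(r)$, the multiplicative lifts are thus the multiplicative tensor fields compatible with $\omega$ that restrict to $r$. In this case $\cD|_L$ is Nijenhuis if and only if $r$ is \cite[Lem.~6.1]{BDN}. So Lemma~\ref{lem:diff} and Theorem~\ref{thm:ssc} contain \cite[Thm.~6.3]{BDN}.

\subsection{Classification of multiplicative lifts}

Let $\mathfrak M(\G,\omega)$ be the space of pairs $(K,\cD)$, where $\cD$ is a Courant 1-derivation and $K$ is a multiplicative lift of it. Put
$$
\mathcal H(\G)=\frac{\{(\theta,\eta)\in\Omega^2(\G)\oplus\Omega^3(M)\mid\theta\text{ multiplicative},\ d\theta=\delta\eta,\ d\eta=0\}}{\{(\delta B,dB)\mid B\in\Omega^2(M)\}}.
$$
This is the third cohomology of the double complex of forms of degree at least two on the nerve of $\G$. It is a Morita invariant of $\G$, because the simplicial cohomology in each form degree is one \cite{Beh}.

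\begin{thm}\label{thm:class}
Let $(\G,\omega)$ be any twisted presymplectic groupoid.
\begin{itemize}
\item[(a)] For $\cD=\ad(U)+\cD_\eta$, the map $K\mapsto\theta=\omega_K-\delta\tau$ is a bijection from the multiplicative lifts of $\cD$ to the multiplicative 2-forms $\theta$ satisfying $d\theta=\delta\eta$ and $i_{\ra a}\theta=t^*(U^*a)$ for all $a\in\Gamma(L)$.
\item[(b)] The map $\mathfrak M(\G,\omega)\to\mathcal H(\G)$, $(K,\cD)\mapsto[\theta,\eta]$, is well defined and onto. Its kernel consists of the inner pairs $(\ra U+\la U,\ad(U))$ with $U\in\Omega^1(M,L)$.
\end{itemize}
\end{thm}

\begin{proof}
(a) If $K$ is multiplicative, so is $\theta$. Pairing \eqref{eq:star} with $m_a$ gives $i_{\ra a}\theta=t^*(U^*a)$. Since $R$ meets $T\G\times0\times0$ trivially, \eqref{eq:star} determines $K$ from $\theta$.

Conversely, let $\theta$ be as in the statement. Inversion changes the sign of a multiplicative form, so $i_{\la a}\theta=-s^*(U^*a)$. Thus, for $V\in T_g\G$, the covector $\zeta=-i_V\theta$ has source $\<U(s_*V),\cdot\>|_L$ and target $\<U(t_*V),\cdot\>|_L$. Using a local splitting of $Ts$, choose $V'\in T_g\G$ with $s_*V'=r(s_*V)$. Then
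$$
a=U(t_*V)-(V',\zeta)\cdot U(s_*V)
$$
is orthogonal to $L$, so $a\in L$, and $KV:=V'+\ra a$ satisfies \eqref{eq:star}. By uniqueness this defines a smooth tensor field $K$ on $\G$, which is a lift by Proposition~\ref{prop:explicit}. The map $V\mapsto i_V\theta$ is a groupoid morphism and $R$ is the graph of an action. So for composable $V_1,V_2$, the vector $(KV_1)(KV_2)$ solves \eqref{eq:star} for $V_1V_2$. Hence $K$ is multiplicative.

(b) By Lemma~\ref{lem:exact}, the only freedom in the presentation of $\cD$ is $(U,\eta)\mapsto(U-B,\eta+dB)$. This replaces $\theta$ by $\theta+\delta B$, so the map is well defined. Every multiplicative 2-form satisfies $i_{\ra a}\theta=t^*\mu(a)$ for a bundle map $\mu:L\to T^*M$ \cite{BCWZ}. Extending $\mu$ to a map $U^*:\T_HM\to T^*M$ and applying (a) proves surjectivity. Finally, a pair lies in the kernel exactly when it has a presentation with $\theta=0$ and $\eta=0$. By (a), this occurs precisely for $U\in\Omega^1(M,L)$, and then $K=\ra U+\la U$ solves \eqref{eq:star}.
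\end{proof}

\begin{ex}[The Cartan-Dirac structure]
Let $G=GL_n^+(\R)$, $n\geq2$, and $\mathfrak g=\mathfrak{gl}_n(\R)$. On $E=G\times(\mathfrak g\oplus\mathfrak g)$ take the pairing $\tr(uu')-\tr(vv')$, the anchor $\rho_x(u,v)=ux-xv$, and minus the commutator as the bracket of constant sections. This is an exact Courant algebroid, isomorphic to $\T_HG$ for a multiple $H$ of the Cartan 3-form, and the diagonal $L=G\times\mathfrak g$ is the Cartan-Dirac structure \cite{ABM}. It is integrated by the conjugation groupoid $G\ltimes G$, with $s(g,x)=x$ and $t(g,x)=gxg^{-1}$ \cite{BCWZ}.

Let $U(X)=(0,-X)$ and $\cD=\ad(U)$, so that $r_x(X)=xX$ and $U^*(u,v)=\tr(v\,dx)$. The 2-form $\theta=-d\tr(x\,g^{-1}dg)$ is closed and multiplicative, and $i_{\ra\xi}\theta=t^*\tr(\xi\,dx)$ for $\xi\in\mathfrak g$. By Theorem~\ref{thm:class}(a), $\cD$ has a multiplicative lift $K$. On constant sections $\xi$ of $L$, formulas \eqref{eq:ad} and \eqref{eq:ad2} give $\ell\xi=x\xi$ and $\D\xi=0$. So by \eqref{eq:IM}
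$$
K(\dot g,\dot x)=(gxg^{-1}\dot g,\;x\dot x).
$$
In the coordinates $(x,h=g^{-1})$ this is $(\dot x,\dot h)\mapsto(x\dot x,x\dot h)$. It has the form $K_y(Y)=yY$ for the associative product $(x,h)(x',h')=(xx',xh')$. For constant $Y,Y'$ we have $[Y,Y']_K=YY'-Y'Y$ and $[KY,KY']=y(YY'-Y'Y)$, so $K$ is Nijenhuis.

Here $(r,r^*)$ does not preserve $L$. Indeed, at a diagonal $x$ with distinct positive entries, the 2-form on the conjugacy class pairs the matrix units $e_{ij}$ and $e_{ji}$ nontrivially, while $r$ has different eigenvalues $x_i$ and $x_j$ on them. \hfill$\diamond$
\end{ex}

\subsection{The standard Courant algebroid}

We now take $H=0$ and $\cD=\ad(r)$, as in \cite{BDN}. If $K$ is compatible with the closed form $\omega$, one has the classical identity (cf.\ \cite{MM,Cr})
\begin{equation}\label{eq:torsion}
d(\omega_{K^2})=-\omega(\N_K(\cdot,\cdot),\cdot).
\end{equation}
It can be derived from the formula $D^{K,*}_X\omega^\flat Y-\omega^\flat D^K_XY=i_Yi_Xd\omega_K$ of \cite[$\S$3.2]{BDN}, applied to $K$ and to $K^2$, by using
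$$
D^{K^2}_X=KD^K_X+D^K_{KX},\quad D^{K^2,*}_X=D^{K,*}_XK^*+D^{K,*}_{KX},\quad \N_K(X,\cdot)=KD^K_X-D^K_XK.
$$

Let $\kappa$ be the least integer such that the leaves of $L$ of codimension at most $\kappa$ fill a dense subset of $M$.

\begin{cor}\label{cor:codim}
Let $(\G,\omega)$ be any presymplectic groupoid integrating $L\subset\T M$. Consider the map $K\mapsto r=K|_{TM}$ on multiplicative tensor fields compatible with $\omega$.
\begin{itemize}
\item[(a)] If $\kappa\leq1$, this map is injective. If in addition $\G$ is source-connected, its image consists of all $r$ compatible with $L$.
\item[(b)] If $\kappa\leq2$, then $K$ is Nijenhuis if and only if $r$ is.
\end{itemize}
\end{cor}

\begin{proof}
If $\kappa\le1$ then $\cZ=0$, and (a) follows from Corollary~\ref{cor:cases}(b).

For (b), the torsion $\N_K$ is $t$- and $s$-related to $\N_r$, which gives one implication. If $\N_r=0$, then $\N_K$ takes values in $\ker Ts\cap\ker Tt$. The vectors $\ra a$ and $\la a$ are $\omega$-orthogonal to this space. So the 3-form \eqref{eq:torsion} is annihilated by $\ker Ts+\ker Tt$, whose codimension at $g$ is that of the leaf through $t(g)$. The 3-form therefore vanishes on a dense set, and hence everywhere. Since $\ker\omega\cap\ker Ts\cap\ker Tt=0$, we get $\N_K=0$.
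\end{proof}

The last two examples show that both bounds are sharp, already for Poisson-Nijenhuis structures.

\begin{ex}[Codimension two]
Let $M=\R^2$ carry the zero Poisson structure and the Nijenhuis operator $r=x_2\,\id$. For the bisection $c=dx_1$ of $\widetilde\G=T^*M$, formula \eqref{eq:integral} gives
$$
\widetilde U_c=d(r^*dx_1)=dx_2\wedge dx_1\neq0.
$$
So $r$ has no multiplicative lift to the source-connected symplectic groupoid $T^*M/\Z\,dx_1$.

Next consider the symplectic groupoid $\G=T^*M\times\Z^2$ with product
$$
(\xi,m)(\xi',n)=(\xi+\xi'+m_1n_2\,dx_1,\;m+n).
$$
Here $\G^0$ is source 1-connected. The zero sections $b_1,b_2$ of the components $(1,0)$ and $(0,1)$ act trivially on $\T M$, and in particular fix $\cD$. However, $b_1b_2=c\,b_2b_1$, so condition (2) of Definition~\ref{def:cocycle} forces $U_c=0$, contradicting (3). Again there is no multiplicative lift. Uniqueness also fails on this groupoid: with $Z=dx_1\wedge dx_2$, the tensor field equal to $m_1\ra Z$ on the component $m$ is a multiplicative lift of $r=0$. \hfill$\diamond$
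\end{ex}

\begin{ex}[Codimension three]
Let $M=\R^3\times\R^2$, with coordinates $(x_1,x_2,x_3,y,z)$ and Poisson structure $\pi=\partial_y\wedge\partial_z$. The reflection $x_3\mapsto-x_3$ acts on the source 1-connected symplectic groupoid $\G^0=T^*\R^3\times(\R^2\times\R^2)$. Let $\G=\G^0\rtimes\Z_2$. Put
$$
B=dy\wedge dx_1+d(x_3z)\wedge dx_2,\qquad r=\pi^\sharp B^\flat=x_3\,dx_2\otimes\partial_y-dx_1\otimes\partial_z.
$$
For coordinate vector fields $X,Y$ we have $[rX,rY]=0$, while $[X,Y]_r$ is tangent to $\R^2$ and so is killed by $r$. Hence $\N_r=0$. The form $U=(r,B)$ takes values in $L=\mathrm{graph}(\pi^\sharp)$, and $\ad(U)=\ad(r)$ because $B$ is closed. So $(\pi,r)$ is a Poisson-Nijenhuis structure, and $\ra U+\la U$ is a multiplicative lift of it to all of $\G$.

Any lift $K$ is locally of the form $\ra U+\la U+\ra Z$, where $Z$ is a closed 2-form in the variables $x_i$. Thus $\omega_K=\delta B+t^*Z$. Since $Z(r\cdot,\cdot)=0$ and $B(r\cdot,\cdot)=-x_3\,dx_1\wedge dx_2$, we find
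$$
\omega_{K^2}=-\delta(x_3\,dx_1\wedge dx_2).
$$
On $\G\setminus\G^0$ its differential is $2s^*(dx_1\wedge dx_2\wedge dx_3)\neq0$. By \eqref{eq:torsion}, no lift of this Poisson-Nijenhuis structure to $\G$ is Nijenhuis. \hfill$\diamond$
\end{ex}

\end{document}
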